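# On the Romano–Wolf heuristic for stepdown control of the false discovery proportion

Claude

*Autonomous unpublished manuscript*

**Abstract:** Stepdown procedures that control the false discovery proportion ($FDP$) from marginal $p$-values alone are conservative. A widely used remedy, due to Romano and Wolf, takes each critical value from a quantile of the number of false rejections under the actual dependence structure. We show that this principle has no uniform guarantee, even for two-sided Gaussian tests with known, nonnegative correlations. For every pair of nominal values $\gamma$ and $\alpha$ and every $\epsilon>0$, there is such a model in which $P\{FDP>1-\epsilon\}>1-\epsilon$. In particular, the worst-case false discovery rate ($FDR$) equals one. The same holds for every procedure calibrated by a sublinear loss, whereas a loss of at least linear growth yields bounds that are free of the number of hypotheses. Finally, we show that if the quantile is replaced by the expected shortfall of a smoothed count, one obtains a dependence-adaptive procedure that controls the $FDP$ in finite samples under every correlation matrix.

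## 1. Introduction

Suppose that null hypotheses $H_1,\ldots,H_s$ are tested on the basis of $p$-values $\hat p_1,\ldots,\hat p_s$. If a procedure makes $R$ rejections, of which $V$ are false, its *false discovery proportion* is $FDP=V/\max(R,1)$. The *false discovery rate* of Benjamini and Hochberg [1] is $FDR=E(FDP)$. Control of the $FDP$ is the requirement
$$P\{FDP>\gamma\}\le\alpha. \tag{1.1}$$

Lehmann and Romano [7] gave a stepdown procedure that satisfies (1.1) under dependence conditions. Romano and Shaikh [11] showed how to rescale its constants so that no such condition is needed. These procedures make no use of the joint distribution of the $p$-values, and they pay for it. When $r$ is large but small relative to $s$, the $r$th Lehmann–Romano constant is about $\alpha\gamma r/s$. For independent tests, nearly $\gamma r/s$ would do.

The natural next step is to let the constants depend on the joint null distribution, known or estimated by resampling. After $r$ rejections, (1.1) tolerates $\lfloor\gamma r\rfloor$ false ones. So one takes the $r$th constant to be the largest threshold below which more than $\lfloor\gamma r\rfloor$ null $p$-values fall with probability at most $\alpha$. This idea appears in Korn, Troendle, McShane and Simon [6], and Romano and Wolf [12] developed it into a general algorithm.

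Romano and Wolf justified the algorithm when the hypotheses and the data distribution are fixed and the sample size grows. Guo and Romano [4] proved finite-sample validity for independent $p$-values. Delattre and Roquain [2], who named the principle the *Romano–Wolf heuristic*, proved asymptotic validity as $s\to\infty$ under certain dependence conditions, with a positive proportion of false hypotheses. They also found numerically that (1.1) can fail in an equicorrelated Gaussian model. One may still hope that such failures are bounded, so that a smaller nominal $\alpha$ or $\gamma$ would repair them.

We show that they are not. For all nominal values, the $FDP$ of the procedure can be arbitrarily close to one with probability arbitrarily close to one (Theorem 3.1). The test statistics in our example are jointly Gaussian and their covariance is known. All correlations are nonnegative, and those involving a true hypothesis are arbitrarily small. The Lehmann–Romano procedure is valid in the same example.

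The cause is that a quantile ignores the size of rare events. We therefore study constants calibrated by a general loss function, and find a dichotomy (Corollary 4.1). For a loss that grows sublinearly, the worst-case $FDR$ is one at every nominal level. For a positive loss that grows at least linearly, it tends to zero with the nominal level. This suggests replacing the quantile by an expected shortfall. Theorem 4.2 shows that, after a smoothing of the count, this gives control of the $FDP$ with a correction that depends on neither $s$ nor the correlations.

Recent work on the Benjamini–Hochberg procedure supplies two of our tools. Dobriban [3] showed that it can exceed its level for two-sided Gaussian tests. Lei [8] obtained unbounded relative inflation from a one-factor model in which the true hypotheses have vanishing loadings and the false ones have unit loadings. Each stage of our construction uses Lei's device. The new point is that a sublinear calibration lets arbitrarily many independent stages be chained at no cost. In the positive direction, Wei [15] proved a dimension-free maximal inequality for Gaussian exceedance counts, from which it follows that the worst-case $FDR$ of the Benjamini–Hochberg procedure tends to zero with its level. Section 4 rests on Wei's argument.

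Section 2 defines the procedures. The main result is stated and proved in Section 3. Section 4 contains the converse and the valid procedure.

## 2. A class of calibrated procedures

We observe $X=\theta+Z$, where $Z\sim N(0,\Sigma)$ and $\Sigma$ is a known $s\times s$ correlation matrix. We test $H_i:\theta_i=0$, and $I$ denotes the set of true hypotheses. Let $\bar\Phi$ be the standard normal survival function, and put
$$p(x)=2\bar\Phi(x),\qquad \hat p_i=p(|X_i|),\qquad U_i=p(|Z_i|).$$
Thus $\hat p_i=U_i$ for $i\in I$. The ordered $p$-values are $\hat p_{(1)}\le\cdots\le\hat p_{(s)}$. For $A\subset\{1,\ldots,s\}$, let
$$N_A(t)=\#\{i\in A:U_i\le t\}.$$
We drop the subscript when $A=\{1,\ldots,s\}$.

A *loss* is a nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. We always assume
$$\varphi(0+)<\alpha<\varphi(1). \tag{2.1}$$
Define
$$t_r(A)=\sup\{t\in[0,1]:E\varphi(N_A(t)/r)\le\alpha\},$$
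and set
$$t_r^-=t_r(\{1,\ldots,s\}),\qquad t_r^+=\max\{t_r(A):|I\setminus A|\le r\}. \tag{2.2}$$
Both sequences are nondecreasing in $r$, and $t_r^-\le t_r^+$.

We call a procedure a *calibrated stepdown procedure* if it rejects the hypotheses with the $R$ smallest $p$-values, where
$$\hat p_{(r)}\le t_r^+\quad\text{for all } r\le R, \tag{2.3}$$
and
$$\hat p_{(R+1)}>t^-_{R+1}\quad\text{if } R<s. \tag{2.4}$$
The ordinary stepdown procedure with constants $t_r^-$ has this form. So do the oracle version with constants $t_r(I)$ and the versions that discard rejected hypotheses before computing the next constant.

**Example 2.1 (the Romano–Wolf procedure).** Take $\varphi(x)=1\{x>\gamma\}$. Then $t_r(A)=\tau_{k(r)}(A)$, where $k(r)=\lfloor\gamma r\rfloor+1$ and
$$\tau_k(A)=\sup\{t:P\{N_A(t)\ge k\}\le\alpha\}.$$
For $k=1,2,\ldots$, the algorithm of [12] runs a procedure that controls the probability of $k$ or more false rejections. That procedure starts at the threshold $\tau_k(\{1,\ldots,s\})$. It may go on to thresholds $\tau_k(A)$, where $A$ contains all hypotheses not yet rejected. The algorithm stops at the first $k$ that yields fewer than $k/\gamma-1$ rejections, and reports those.

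This is a calibrated stepdown procedure. At termination $k>\gamma(R+1)$, so $k\ge k(R+1)$, which gives (2.4). For (2.3), suppose $\hat p_{(r)}>t_r^+$. For $k\le k(r)$, every threshold used while fewer than $r$ hypotheses are rejected is at most $t_r^+$. Hence at most $r-1$ hypotheses are rejected for each such $k$. Since $r-1<k(r)/\gamma-1$, the algorithm stops with $R<r$.

**Example 2.2 (other losses).** The loss of Example 2.1 with $\alpha=1/2$ calibrates the median of the count. The losses $\min(x,1)$ and $x/(1+x)$ calibrate a bounded proxy for the $FDP$, in the spirit of Yekutieli and Benjamini [16]. The loss $\varphi(x)=x$ gives the Benjamini–Hochberg constants $t_r^-=\alpha r/s$.

A small violation of (1.1) can be seen by hand.

**Example 2.3.** Let $s=12$ and $\gamma=0.1$. Suppose $Z_2=\cdots=Z_{12}$, independently of $Z_1$. The Romano–Wolf constants are $t_r^-=u:=1-\sqrt{1-\alpha}$ for $r\le9$, and $t_r^-=\alpha$ for $r\ge10$. Let $H_1,H_2,H_3$ be true, and give the other nine statistics the mean $p^{-1}(u)-p^{-1}(\alpha)$.

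If $Z_2\ge p^{-1}(\alpha)$, the nine false hypotheses pass the first nine steps, and $H_2$ and $H_3$ are then rejected. They are also rejected if $Z_2\le-p^{-1}(u)$. In the remaining case, $H_1$ alone is rejected when $U_1\le u$, and nothing is rejected otherwise. So, for the stepdown procedure with these constants,
$$P\{FDP>\gamma\}=1-(1-u)\{1-(\alpha+u)/2\},$$
which is $0.062$ at $\alpha=0.05$.

## 3. Failure of control of the false discovery proportion

**Theorem 3.1.** *Assume (2.1), and suppose $\varphi(x)/x\to0$ as $x\to\infty$. For every $\epsilon\in(0,1)$, there exist $s$, a nonsingular correlation matrix $\Sigma$ with nonnegative entries, and $\theta$, with the following properties.*

(i) *Every calibrated stepdown procedure satisfies*
$$P\{FDP>1-\epsilon\}>1-\epsilon.$$

(ii) *The proportion of false hypotheses is less than $\epsilon$. The correlation between $X_i$, $i\in I$, and any other statistic is less than $\epsilon$.*

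(iii) *If $\theta$ is replaced by $0$, the stepup procedure with constants $t_r^-$ makes a rejection with probability greater than $1-\epsilon$.*

*In particular, the Romano–Wolf procedure has worst-case $FDR$ equal to one for all $\gamma,\alpha\in(0,1)$.*

The idea is as follows. The true hypotheses fall into blocks driven by independent factors $W_1,\ldots,W_J$, and the procedure passes through $J$ widely separated ranges of thresholds. In the $j$th range, only $W_j$ affects the typical number of null $p$-values below the threshold. Later blocks contribute much to the mean of this number, but only through rare events, which a sublinear loss ignores. A block of false hypotheses carries the procedure on to the next range unless $W_j$ is large. The procedure thus has many independent chances to stop, and it can stop early only when nearly all its rejections are false.

We first identify the limiting calibration. For a standard normal $W$, put
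$$y(w)=1+e^{-1/2}\cosh w,\qquad \Psi(x)=E\varphi(x\,y(W)).$$

**Lemma 3.1.** *Under the assumptions of Theorem 3.1, there is $\xi\in(0,1/y(0))$ such that $\Psi(x)<\alpha$ for $0<x<\xi$ and $\Psi(x)>\alpha$ for $x>\xi$.*

*Proof.* We have $\varphi(x)\le C(1+x)$ for some $C$, and $y(W)$ has a density that is positive on $(y(0),\infty)$. So $\Psi$ is finite, nondecreasing and continuous on $(0,\infty)$. By (2.1),
$$\Psi(0+)=\varphi(0+)<\alpha,\qquad \Psi(1/y(0))\ge\varphi(1)>\alpha.$$
It remains to show that $\Psi=\alpha$ has only one solution. Suppose $x_1<x_2$ are solutions. Then $\varphi(x_1v)=\varphi(x_2v)$ for almost every $v>y(0)$, so $\varphi$ is constant on $(x_1y(0),\infty)$. This constant is at least $\varphi(1)>\alpha$, contradicting $\Psi(x_1)=\alpha$. $\square$

Let $h(w)=\xi y(w)$. This function is even, it increases to infinity on $[0,\infty)$, and $h(0)<1$. Fix $0<\delta<\min\{\epsilon,1-h(0)\}$, and define $0<a<b$ by
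$$h(a)=1-\delta,\qquad h(b)=1-\delta/2.$$
The probabilities $\pi=P\{a<W<b\}$ and $\pi'=P\{h(W)>1\}$ are positive. Fix $J\ge2$ so large that
$$(1-\pi)^{J-1}<\epsilon,\qquad (1-\pi')^{J}<\epsilon. \tag{3.1}$$

The model depends on a parameter $T$. All limits below are as $T\to\infty$, with $J$ fixed. For $1\le j\le J$, set
$$c_j=T^{J+1-j},\qquad u_j=p(c_j),\qquad \rho_j=1/c_j,$$
and let $\rho_0=0$ and $\eta=c_1^{-2}$. The block sizes are
$$n_0=\lceil T/u_1\rceil,\qquad n_j=2^{j-1}n_0,\qquad g_j=\lceil n_ju_j\rceil.$$
Write $G_j=g_1+\cdots+g_j$. Then
$$n_0+\cdots+n_{j-1}=n_j,\qquad G_j\sim g_j\to\infty,\qquad G_J=o(n_0). \tag{3.2}$$

Let $W_0,\ldots,W_J$ and $\varepsilon_1,\varepsilon_2,\ldots$ be independent standard normal variables. The true hypotheses form blocks $I_0,\ldots,I_J$ with $|I_j|=n_j$, where
$$X_i=\rho_jW_j+\sqrt{1-\rho_j^2}\,\varepsilon_i\qquad(i\in I_j).$$
The false hypotheses form blocks $S_1,\ldots,S_J$ with $|S_j|=g_j$, where
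$$X_i=-\mu_j+\sqrt{1-\eta^2}\,W_{j-1}+\eta\varepsilon_i\qquad(i\in S_j).$$
Here $\mu_1=2c_1$, and $\mu_{j+1}=c_j+a$ for $1\le j<J$.

Thus $s=2^Jn_0+G_J$, and $\Sigma$ is nonsingular with nonnegative entries. Since $\log s=O(c_1^2)$, we have $\eta\max_{i\le s}|\varepsilon_i|\to0$ in probability. Hence, uniformly over each block,
$$|X_i|=2c_1+O_P(1)\quad(i\in S_1),\qquad |X_i|=c_j+a-W_j+o_P(1)\quad(i\in S_{j+1}). \tag{3.3}$$

For $M\ge1$, define the $j$th range of thresholds by
$$\Lambda_j(M)=[u_j/M,\ p(c_j-M)].$$
We shall use two consequences of Mills' ratio. A fixed multiple of $u_j$ equals $p(c_j+o(1))$. Also, $p(c-1)/p(c)\to\infty$ as $c\to\infty$.

**Lemma 3.2.** *Fix $1\le j\le J$ and $M\ge1$.*

(i) *For each fixed $w$, conditionally on $(W_0,\ldots,W_J)=w$,*
$$\sup_{t\in\Lambda_j(M)}\left|\frac{N_I(t)}{n_jt}-y(w_j)\right|\to0\quad\text{in probability}.$$

(ii) *Uniformly over integers $r$ with $r/n_j\in\Lambda_j(M)$,*
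$$t_r^\pm=(\xi+o(1))\,r/n_j.$$

*Proof.* (i) Take any sequence $t\in\Lambda_j(M)$, and let $c=p^{-1}(t)$, so that $c=c_j+O(1)$. Given the factors, $N_I(t)$ is a sum of independent indicators. In block $I_l$ their success probability is $\bar\Phi(v_+)+\bar\Phi(v_-)$, where
$$v_\pm=\frac{c\pm\rho_lw_l}{\sqrt{1-\rho_l^2}},\qquad v_\pm^2-c^2=\frac{\rho_l^2c^2\pm2\rho_lcw_l+\rho_l^2w_l^2}{1-\rho_l^2}.$$
Since $\rho_l\to0$, we have $v_\pm/c\to1$. Mills' ratio then gives
$$\bar\Phi(v_\pm)/\bar\Phi(c)\sim\exp\{-(v_\pm^2-c^2)/2\}.$$
Now $\rho_lc$ tends to $0$, $1$ or $\infty$ according as $l<j$, $l=j$ or $l>j$. The success probability divided by $t$ therefore tends to $1$, $e^{-1/2}\cosh w_j$ or $0$, respectively. By (3.2), the conditional mean of $N_I(t)$ is $(y(w_j)+o(1))n_jt$. This is uniform over $\Lambda_j(M)$, for every $M$, because the sequence was arbitrary.

The conditional variance is at most the conditional mean. Fix $\zeta\in(0,1)$, and cover $\Lambda_j(M)$ by the grid $z_k=(1+\zeta)^ku_j/M$, stopping at the first point beyond $\Lambda_j(M)$. For large $T$ the grid lies in $\Lambda_j(M+1)$. By Chebyshev's inequality, the probability that some $N_I(z_k)$ differs from its conditional mean by more than $\zeta n_jz_k$ is
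$$O\Big(\sum_k\frac1{\zeta^2n_jz_k}\Big)=O\Big(\frac1{\zeta^3n_ju_j}\Big)\to0.$$
Monotonicity of $N_I$ extends the approximation between grid points, with error $O(\zeta)$. Let $\zeta\downarrow0$.

(ii) Take any sequence of such $r$, and any sets $A$ with $|I\setminus A|\le r$. Fix $x>0$ and put $t=xr/n_j$. Then $t\in\Lambda_j(M')$ for some fixed $M'$ and all large $T$. By (i), $N_I(t)/r\to x\,y(W_j)$ in probability. Moreover,
$$E|N_A(t)-N_I(t)|\le(r+G_J)t=o(r),$$
since $r+G_J=o(n_j)$. Hence $Y=N_A(t)/r$ also tends to $x\,y(W_j)$ in probability. Almost surely, this limit is a continuity point of $\varphi$.

We now use sublinearity. The means $EY\le xs/n_j$ are bounded, and
$$E[\varphi(Y);\,Y>K]\le EY\cdot\sup_{v>K}\varphi(v)/v.$$
So the variables $\varphi(Y)$ are uniformly integrable, and $E\varphi(Y)\to\Psi(x)$. By Lemma 3.1, eventually $t_r(A)\ge t$ if $x<\xi$, and $t_r(A)\le t$ if $x>\xi$. $\square$

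*Proof of Theorem 3.1.* Part (ii) holds for large $T$, by (3.2) and because $\rho_j\le1/T$.

For (i), condition on $(W_0,\ldots,W_J)=w$, where $w_j\ne a$ for every $j$. The three steps below hold on an event whose conditional probability tends to one. This event is defined by (3.3) and Lemma 3.2(i), so it does not depend on the procedure. Note that (2.4) has the following consequence: if $R<s$, every hypothesis with $\hat p_i\le t_{R+1}^-$ is rejected.

*Step 1: all of $S_1$ is rejected.* Let $K=\sup_{m\ge1}\varphi(m)/m$, which is finite. Then $E\varphi(N(t))\le Kst$, so $t_1^-\ge\alpha/(Ks)$. This bound is of order $u_1/T$. By (3.3), the $p$-values in $S_1$ are at most $p(3c_1/2)=o(u_1/T)$. They are therefore below $t_1^-$.

*Step 2: if some false hypothesis is retained, then $FDP>1-\delta$.* Let $j$ be the largest index such that $S_1,\ldots,S_j$ are entirely rejected. Then $1\le j<J$ and $g_j\le R<s$, and some $i\in S_{j+1}$ is retained. By (2.4), (3.3) and Lemma 3.2(ii),
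$$p(c_j+a-w_j+o(1))=\hat p_i>t_{R+1}^-\ge t_{g_j}^-=p(c_j+o(1)). \tag{3.4}$$
Since $w_j\ne a$, this forces $w_j>a$. Hence $h(w_j)>1-\delta$.

Put $M=w_j-a+2$ and $\bar r=\lfloor n_jp(c_j-M)\rfloor$. By (3.4) and Lemma 3.2(ii),
$$t_{R+1}^-<p(c_j-M+1)<t_{\bar r}^-.$$
So $g_j\le R+1<\bar r$, and $(R+1)/n_j\in\Lambda_j(M)$. Lemma 3.2(ii) now gives $t_{R+1}^-=(\xi+o(1))R/n_j$. This lies in $\Lambda_j(M')$ for a fixed $M'$. By Lemma 3.2(i),
$$V\ge N_I(t_{R+1}^-)=(h(w_j)+o(1))R,$$
and so $FDP>1-\delta$.

*Step 3: if $a<w_j<b$ for some $1\le j<J$, then some false hypothesis is retained.* Let $r=\lceil3g_j/\delta\rceil$. By Lemma 3.2(ii),
$$t_r^+\sim\xi r/n_j\sim(3\xi/\delta)u_j,$$
so $t_r^+=p(c_j+o(1))$. Since $w_j>a$, (3.3) shows that every $p$-value in $S_{j+1},\ldots,S_J$ exceeds $t_r^+$. The number of $p$-values not exceeding $t_r^+$ is therefore at most
$$G_j+N_I(t_r^+)=\{\delta/3+h(w_j)+o(1)\}r\le\{1-\delta/6+o(1)\}r<r.$$
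Thus $\hat p_{(r)}>t_r^+$. By (2.3), $R<r$ and all rejected $p$-values are at most $t_r^+$. So $S_{j+1}$ is retained.

Combine Steps 2 and 3, and integrate over $w$ using Fatou's lemma. Uniformly over calibrated stepdown procedures,
$$\liminf_{T\to\infty}P\{FDP>1-\delta\}\ge1-(1-\pi)^{J-1}>1-\epsilon.$$
This proves (i).

For (iii), the constants $t_r^-$ depend only on $\Sigma$, so they are unchanged when $\theta=0$. Continue to write $I=I_0\cup\cdots\cup I_J$. By Lemma 3.2,
$$N_I(t_{g_j}^-)/g_j\to h(W_j)\quad\text{in probability}.$$
If $h(W_j)>1$ for some $1\le j\le J$, then $\hat p_{(g_j)}\le t_{g_j}^-$ with conditional probability tending to one. In that case the stepup procedure rejects. Now use (3.1). $\square$

**Remark 3.1.** Dividing all the constants by a fixed $D\ge1$ does not help. The proof applies with $\xi/D$ in place of $\xi$. Any valid rescaling, of the kind used in [11], must therefore grow without bound with $s$.

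**Remark 3.2.** The true hypotheses form independent equicorrelated blocks with nonnegative correlations. Their absolute statistics are therefore multivariate totally positive of order two [5], and their $p$-values satisfy the Simes inequality [13]. By Theorem 3.2 of [11], the Lehmann–Romano procedure satisfies (1.1) in this model. The failure is introduced by the attempt to exploit the dependence.

**Remark 3.3.** Estimating the thresholds does not help either. Fix the model of Theorem 3.1, and take $m$ independent observations from $N(\theta/\sqrt m,\Sigma)$. Apply the Romano–Wolf algorithm to the usual $t$-test $p$-values, with any consistent estimates of the finitely many thresholds $\tau_k(A)$. Away from ties, which have limiting probability zero, its output is a locally constant function of these inputs. So the bound in Theorem 3.1(i) holds for all large $m$. The asymptotic validity proved in [12] for a fixed distribution is thus not uniform, and the limiting size can be arbitrarily close to one.

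## 4. Control of the false discovery proportion

We now show that sublinearity is what causes the failure. Following Wei [15], define the smoothed count
$$H(t)=\sum_{i=1}^s\{\log(t/U_i)\}_+,\qquad 0\le t\le1.$$
It satisfies $EH(t)=st$, and $N(t)\le H(et)$ for $t\le1/e$.

For $\beta\in(0,1)$, the *expected shortfall* of an integrable variable $Y$ is the mean of its upper $\beta$-tail. As in [10], it can be written
$$ES_\beta(Y)=\inf_{v}\{v+E(Y-v)_+/\beta\}.$$
It is positively homogeneous and continuous in $L^1$. If $Y\ge0$, then $EY\le ES_\beta(Y)\le EY/\beta$.

The proof of the next lemma is that of Theorem 2.1 in [15]. We keep the terminal term, which is discarded there, and so obtain an inequality of Doob's type.

**Lemma 4.1.** *Let $1\ge z_1\ge\cdots\ge z_d>0$, and put $M_l=H(z_l)/z_l$ and $M^*=\max_lM_l$. For every $\Sigma$ and every $m>0$,*
$$mP\{M^*\ge m\}\le E[M_d;\,M^*\ge m]. \tag{4.1}$$
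*Consequently, $P\{M^*\ge m\}\le s/m$, and $P\{M^*>ES_\beta(M_d)\}\le\beta$.*

*Proof.* Write $Z_i=a_i^\top G$, where $G$ is standard Gaussian and the $a_i$ are unit vectors. The variable $Y_i=-\log U_i$ is standard exponential. It is an even convex function of $G$, because $-\log\bar\Phi$ is increasing and convex. So each $M_l$ is an even convex function of $G$.

Let $K$ be a symmetric convex set. The function $z\mapsto P\{G\in K\mid Z_i=z\}$ is even, and it is log-concave by Prékopa's theorem [9]. Hence $k_i(v)=P\{G\in K\mid Y_i=v\}$ is nonincreasing. It follows that
$$E[e^{b}(Y_i-b)_+;\,G\in K]=\int_0^\infty k_i(b+v)\,ve^{-v}\,dv$$
is nonincreasing in $b\ge0$. Summing over $i$, with $b=-\log z_l$, gives
$$E[M_{l+1};\,G\in K]\le E[M_l;\,G\in K]. \tag{4.2}$$

Let $K_0$ be the whole space, and let $K_l=\{M_1<m,\ldots,M_l<m\}$. These sets are symmetric and convex, and $M_l\ge m$ on $K_{l-1}\setminus K_l$. By (4.2),
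$$mP\{M^*\ge m\}\le\sum_{l=1}^d\big(E[M_l;K_{l-1}]-E[M_l;K_l]\big)\le s-E[M_d;K_d].$$
Since $EM_d=s$, this is (4.1). The first consequence follows at once.

For the second, suppose $P\{M^*\ge m\}>\beta$. Then, for every $v$,
$$m\le E[M_d\mid M^*\ge m]\le v+E(M_d-v)_+/\beta.$$
So $m\le ES_\beta(M_d)$. Thus $P\{M^*\ge m\}\le\beta$ for every $m>ES_\beta(M_d)$, and we let $m$ decrease to this value. $\square$

The following converse to Theorem 3.1 is a short consequence of Wei's inequality and the linking argument of Su [14].

**Theorem 4.1.** *Suppose $\varphi(x)\ge\ell x$ for all $x>x_0$, where $\ell>0$ and $x_0\ge0$. Put $\kappa=x_0+\alpha/\ell$. For all $s$, $\Sigma$ and $\theta$, the stepdown and stepup procedures with constants $t_r^-$ satisfy*
$$P\{FDP\ge x\}\le e\kappa/x,\qquad 0<x\le1.$$
*If $e\kappa<1$, then $FDR\le e\kappa\{1+\log(1/(e\kappa))\}$.*

*Proof.* We may assume $e\kappa<1$. Since $v\le x_0+\varphi(v)/\ell$ for all $v\ge0$, the definition of $t_r^-$ gives $t_r^-\le\kappa r/s$. Put $z_r=e\kappa r/s$. If $FDP\ge x$, then $R\ge1$ and
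$$H(z_R)\ge N(\kappa R/s)\ge V\ge xR.$$
So $\max_rH(z_r)/z_r\ge xs/(e\kappa)$, and Lemma 4.1 gives the first bound. Integrating $\min(1,e\kappa/x)$ over $(0,1)$ gives the second. $\square$

**Corollary 4.1.** *Suppose that $\varphi(0+)=0$, that $\varphi(x)>0$ for $x>0$, and that $\varphi(x)/x$ has a limit $L\in[0,\infty]$ as $x\to\infty$. Let $F(\alpha)$ be the supremum, over $s$, $\Sigma$ and $\theta$, of the $FDR$ of the stepdown procedure with constants $t_r^-$.*

(i) *If $L=0$, then $F(\alpha)=1$ for every $\alpha\in(0,\varphi(1))$.*

(ii) *If $L>0$, then $F(\alpha)\to0$ as $\alpha\to0$.*

*Proof.* Part (i) follows from Theorem 3.1. If $L>0$, then $\inf_{x>x_0}\varphi(x)/x>0$ for every $x_0>0$. Apply Theorem 4.1, letting first $\alpha$ and then $x_0$ tend to zero. $\square$

Theorem 4.1 does not exploit weak dependence: its bound on $P\{FDP>\gamma\}$ is small only when $\kappa$ is small relative to $\gamma$. The next procedure does exploit it. Fix $q>1$ and $\beta\in(0,1)$, and define
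$$\alpha_r=\sup\{t\le1/e:\ q\,ES_\beta(H(et))\le\gamma r\}. \tag{4.3}$$
Like the Romano–Wolf constants, these are found from the null distribution of a count at one threshold at a time. They can be computed from the same simulations.

**Theorem 4.2.** *Consider any procedure for which all rejected $p$-values are at most $\alpha_R$, such as the stepdown or stepup procedure with constants (4.3). For all $s$, $\Sigma$ and $\theta$,*
$$P\{FDP>\gamma\}\le\beta\,\lceil\log_q(1/\beta)\rceil.$$

*Proof.* The constants are positive and nondecreasing. By continuity, the inequality in (4.3) holds at $t=\alpha_r$. Put
$$z_r=e\alpha_r,\qquad m_r=\frac{ES_\beta(H(z_r))}{sz_r}\in[1,1/\beta].$$
Partition $\{1,\ldots,s\}$ into classes $C_l$, $1\le l\le\lceil\log_q(1/\beta)\rceil$, such that $q^{l-1}\le m_r\le q^l$ for $r\in C_l$.

Suppose $FDP>\gamma$ and $R=r\in C_l$. Then
$$H(z_r)\ge N(\alpha_r)\ge V>\gamma r\ge q\,m_r\,sz_r\ge q^lsz_r.$$
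Let $r_l$ be the smallest member of $C_l$, so that $z_{r_l}$ is the smallest threshold in that class. Since $m_{r_l}\le q^l$, we obtain
$$\max_{r\in C_l}\frac{H(z_r)}{z_r}>q^ls\ge ES_\beta\Big(\frac{H(z_{r_l})}{z_{r_l}}\Big).$$
By Lemma 4.1, this event has probability at most $\beta$. Sum over the nonempty classes. $\square$

**Remark 4.1.** To obtain (1.1), choose $\beta$ so that the bound is at most $\alpha$. For $\alpha=0.05$ and $q=2$, one may take $\beta=1/160$. For every $\Sigma$,
$$\frac{\beta\gamma r}{qes}\le\alpha_r\le\frac{\gamma r}{qes}.$$
The upper value is approached whenever $H(t)/(st)\to1$ in $L^1$ at $t=\gamma r/(qs)$, as happens under weak dependence. The constants are then within the fixed factor $qe$ of $\gamma r/s$, whatever the value of $\alpha$. The Lehmann–Romano constants, by comparison, lose a factor $1/\alpha$. Under strong dependence, however, (4.3) can be smaller than the Lehmann–Romano constants.

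## 5. Conclusions

We have shown that calibrating each step of a stepdown procedure by a quantile gives no uniform control of the $FDP$, or even of the $FDR$. This is so for Gaussian statistics with known covariance, at all nominal levels, and after any fixed rescaling of the constants. The same conclusion holds for every sublinear loss. Losses of at least linear growth do give bounds that are free of $s$, and expected shortfall provides a valid way to adapt to the dependence.

These results have limits. Theorem 3.1 concerns the worst case. The number of hypotheses in its construction is extremely large, and we have not determined how fast the error can grow with $s$. It does not cover procedures that calibrate all steps jointly. In Theorem 4.2 the smoothing costs a factor $e$, and we do not know whether this can be avoided. A related question, whether the Simes inequality holds exactly for all two-sided Gaussian tests, remains open [15].
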